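# Borel Whitehead groups and cardinal arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah proved that Borel Whitehead groups are $\aleph_2$-free, hence free under CH. We show that every other behaviour of the continuum function on regular cardinals is consistent with a Borel Whitehead group that is not even $\aleph_3$-free. In particular, CH cannot be weakened to $2^{\aleph_0}<2^{\aleph_1}$. One Borel subgroup of the real line serves in all cases.

## §0 Introduction

**0.1 Definition.** 1) An abelian group is *Borel* if it is the quotient of a Borel set of reals by a Borel equivalence relation, with addition given by a Borel relation. In a forcing extension it is reinterpreted from its code.

2) An abelian group $A$ is *Whitehead* if $\operatorname{Ext}(A,\mathbb Z)=0$. It is *$\kappa$-free* if all its subgroups of cardinality $<\kappa$ are free.

Marker asked whether Borel Whitehead groups have to be free. Shelah [Sh:402] proved that they are $\aleph_2$-free, so the answer is positive under CH. Later he showed that a negative answer is consistent [Sh:771, §5]. That argument uses Martin's Axiom, under which $2^\kappa=2^{\aleph_0}$ for all infinite $\kappa<2^{\aleph_0}$. This leaves:

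**0.2 Question.** Does any cardinal arithmetic other than CH imply that Borel Whitehead groups are free, or at least $\aleph_3$-free?

The natural candidate is the weak continuum hypothesis $2^{\aleph_0}<2^{\aleph_1}$. The abstract of [Sh:402] announces that it suffices for freeness, although the body of that paper (Fact 1.4) derives only $\aleph_2$-freeness from it. We show that neither this hypothesis nor any other choice of the values $2^\kappa$, for regular $\kappa$, suffices.

**0.3 Theorem.** *Let $B$ be the Borel subgroup of $(\mathbb R,+)$ defined in 1.3. Assume CH and $\aleph_2\le\lambda=\lambda^{\aleph_0}\le 2^{\aleph_1}$. Then in some cofinality-preserving forcing extension:*

* (a) *$2^{\aleph_0}=\lambda$, and $2^\kappa$ is unchanged for every uncountable $\kappa$;*
* (b) *$B$ is Whitehead, and in fact $\operatorname{Ext}(B,C)=0$ for every countable abelian group $C$;*
* (c) *$B$ is not $\aleph_3$-free.*

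**0.4 Conclusion.** *Assume GCH. Let $F$ be a non-decreasing function from regular cardinals to cardinals, with $\operatorname{cf}F(\kappa)>\kappa$ and $F(\aleph_0)>\aleph_1$. Then in some cofinality-preserving extension, $2^\kappa=F(\kappa)$ for all regular $\kappa$, and $B$ is a Whitehead group which is not $\aleph_3$-free.*

For example, we may have $2^{\aleph_n}=\aleph_{n+2}$ for all $n$. So the bound $\aleph_2$ of [Sh:402] is optimal under each such arithmetic.

In §1 we define $B$ from a family of compact sets. In §2 a ccc forcing adds the sets that make $B$ non-free, and a symmetry argument controls all the other members of the family. In §3 we force ladder system uniformization without adding further reals. The pieces are combined in §4.

Several ideas are borrowed. The relations of $B$ have the shape of those in [Sh:771, §5]. Forcing a large configuration into a thin Borel set is in the spirit of [Sh:522], and our compact sets imitate graphs of entire functions (compare [SW]). The ordering in 2.7 is Davies' device [Da]. For trivial $P$, Theorem 3.1 is essentially Shelah's uniformization theorem ([Sh:64], [Sh:f, Ch. V]). We combine his argument with a projection from a product with a term forcing, as in [Ab]. For background on abelian groups see [EM].

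In forcing, $p\le q$ means that $p$ is stronger. A *submodel* is an elementary submodel of $(\mathcal H(\chi),\in)$ for a large regular $\chi$. "Almost all" means all but finitely many.

## §1 On the group

**1.1 Definition.** 1) Let HF be the discrete space of hereditarily finite sets. Let $Z$ be the Polish space of triples
$$z=(r^z,\langle r^z_m:m<\omega\rangle,\mu^z),\qquad r^z,r^z_m\in{}^\omega2,\quad \mu^z\in{}^\omega\mathrm{HF}.$$
The *node* of $z$ at level $l$ is
$$z|l=(r^z{\restriction}l,\langle r^z_m{\restriction}l:m<l\rangle,\mu^z{\restriction}l)\in \mathrm{HF}.$$
For $K\subseteq Z$ let $K|l=\{z|l:z\in K\}$. A closed set $K$ is compact iff every $K|l$ is finite.

2) Write $z'\lhd z$ if $r^{z'}=r^z_m$ for some $m$. Call $z,z'$ *comparable* if $z\lhd z'$ or $z'\lhd z$. Let $Z_0=\{z:\neg\, z\lhd z\}$. A *chain* is a subset of $Z_0$ whose distinct members are comparable. A member $z$ of a chain $T$ is *minimal* if no $z'\in T$ satisfies $z'\lhd z$.

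3) Let $d_l(z,z')=-1$ if $z|l=z'|l$. Otherwise let $d_l(z,z')$ be the least $m<l$ such that
$$r^z{\restriction}l=r^{z'}_m{\restriction}l\quad\text{or}\quad r^{z'}{\restriction}l=r^z_m{\restriction}l,$$
and let it be $l$ if there is no such $m$. A level $l\ge1$ is *critical* for $z,z'$ if $d_l(z,z')\ne d_{l-1}(z,z')$. This depends only on $z|l$ and $z'|l$.

4) Let $X$ be the family of compact $K\subseteq Z$ such that
$$\text{if } z,z'\in K \text{ and } l \text{ is critical for } z,z', \text{ then } \mu^z(l)=K|l.$$
We code $K$ by $\langle K|l:l<\omega\rangle$. The demand at $l$ depends only on $K|(l+1)$, so $X$ is a closed subset of ${}^\omega\mathrm{HF}$. We say that $K$ belongs to a model if its code does.

**1.2 Observation.** 1) If $z\ne z'$, the first $l$ with $z|l\ne z'|l$ is critical. There are finitely many critical levels iff $z,z'$ are comparable.

2) If $K\in X$ contains distinct incomparable points $z,z'$, then $K$ is computable from $(z,z')$.

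3) Distinct members of $X$ have finite intersection.

4) A chain has at most one minimal element, and $z\mapsto r^z$ is one-to-one on it.

*Proof.* For $z\neq z'$ the sequence $d_l(z,z')$ is non-decreasing, and it is bounded iff $z,z'$ are comparable. This gives (1), and (2) follows.

For (3), suppose $K|l\ne K'|l$. The same then holds at all higher levels. So two distinct points of $K\cap K'$ have no critical level $\geq l$, and hence have different nodes at level $l$.

For (4), two minimal elements would be incomparable. Also, $z'\lhd z$ and $r^{z'}=r^z$ would give $z\lhd z$. $\square_{1.2}$

**1.3 Definition.** Let $R=\{(K,z):K\in X,\ z\in K\cap Z_0\}$, and let $\eta_n(z)=(z|n,\langle r^z_m:m<n\rangle)$. Consider the symbols

* $\mathbf w_e$ for $e\in R$;
* $\mathbf u_{K,\nu}$ for $K\in X$ and $\nu\in\mathrm{HF}\times({}^\omega2)^{<\omega}$;
* $\mathbf v_{z,k}$ for $z\in Z$ and $k\in\mathrm{HF}$.

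They form a standard Borel space. By a fixed Borel injection we identify them with members of a perfect set of reals that is linearly independent over $\mathbb Q$ (see [Ke, §19]). For $e=(K,z)\in R$ put $\mathbf u_{e,n}=\mathbf u_{K,\eta_n(z)}$, $\mathbf v_{e,n}=\mathbf v_{z,K|n}$ and $\mathbf w_{e,0}=\mathbf w_e$. Define $\mathbf w_{e,n+1}$ by
$$2\mathbf w_{e,n+1}=\mathbf w_{e,n}+\mathbf u_{e,n}+\mathbf v_{e,n}.\tag{$*$}$$
Let $B\subseteq\mathbb R$ be the group generated by all the $\mathbf u_{K,\nu}$, $\mathbf v_{z,k}$ and $\mathbf w_{e,n}$.

**1.4 Fact.** *$B$ is Borel, and the relations $(*)$ give a presentation of it.*

*Proof.* Using $(*)$, any integer combination of the generators can be written as $\sum_e k_e\mathbf w_{e,n}+b$, with a single $n$, and with $b$ an integer combination of $\mathbf u$'s and $\mathbf v$'s. The coefficient of the symbol $\mathbf w_e$ in this real is $k_e/2^n$. So the expression vanishes only if it is trivial, which proves the second assertion.

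For each $n$, having this form is a Borel condition on a finite rational combination of symbols. Evaluation of such combinations is a Borel injection into $\mathbb R$, so $B$ is Borel. $\square_{1.4}$

**1.5 Definition.** Let $S\subseteq\omega_1$ be a stationary set of limit ordinals.

1) A *ladder* on $\delta$ is a cofinal subset of order type $\omega$. A *coloured system* on $S$ is a sequence $\langle\varphi_\delta:\delta\in S\rangle$, where $\varphi_\delta$ maps a ladder on $\delta$ into $\mathbb Z$. The principle $\mathrm{Unif}(S)$ says that for every coloured system there is $f:\omega_1\to\mathbb Z$ agreeing with each $\varphi_\delta$ at almost all points of its ladder.

2) An *$S$-chain* is a chain $T$ which is the union of an increasing continuous sequence $\langle T_\delta:\delta<\omega_1\rangle$ of countable sets, such that $T\setminus T_\delta$ has no minimal element for every large enough $\delta\notin S$.

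3) A well ordering of the disjoint union $X\cup Z$ is *$S$-good* if:

* (a) each $z\in Z$ belongs to only countably many earlier $K\in X$;
* (b) for each $K\in X$, the members of $K\cap Z_0$ earlier than $K$ are covered by a countable set and finitely many $S$-chains.

**1.6 Lemma.** *Assume $\mathrm{Unif}(S)$. Let $T\subseteq Z$ be the union of a countable set and finitely many $S$-chains. Let $C\neq\emptyset$ be countable and $c:T\times\omega\to C$. Then there is a $C$-valued function $f$ such that, for each $z\in T$, we have $f(\eta_n(z))=c(z,n)$ for almost all $n$.*

*Proof.* We may take $C=\mathbb Z$. Let $\langle N_\alpha:\alpha<\omega_1\rangle$ be a continuous $\in$-chain of countable submodels, where $N_0$ contains $S$, the countable set, the chains and their filtrations. Let $\delta_\alpha=N_\alpha\cap\omega_1$. For $z\in T$ let $\alpha(z)$ be the least $\alpha$ such that all $\eta_n(z)$ are in $N_\alpha$. Then:

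$\otimes$ The set $\{z\in T\setminus N_\alpha:\alpha(z)\le\alpha\}$ is finite, and it is empty unless $\delta_\alpha\in S$.

Indeed, such a $z$ lies in one of the chains, say $T'$. If $z'\in T'$ and $z'\lhd z$, then $r^{z'}\in N_\alpha$, so $z'\in N_\alpha$ by 1.2(4). Hence $z$ is the minimal element of $T'\setminus N_\alpha=T'\setminus T'_{\delta_\alpha}$.

It follows that $T(\alpha)=\{z\in T:\alpha(z)=\alpha\}$ is countable. For limit $\alpha$ it is disjoint from $N_\alpha$, so it is finite, and empty unless $\delta_\alpha\in S$.

For non-limit $\alpha$ choose $\gamma_\alpha\in S$ with $\delta_{\alpha-1}<\gamma_\alpha<\delta_\alpha$, where $\delta_{-1}=0$. Choose a ladder $A_\alpha$ on $\gamma_\alpha$ lying above $\delta_{\alpha-1}$. Map those $\eta_n(z)$, $z\in T$, which first appear in $N_\alpha$ injectively into $A_\alpha$. Let $j$ be the union of these maps.

Since $\eta_n(z)$ is definable from $\eta_{n+1}(z)$, the stage at which $\eta_n(z)$ appears is non-decreasing in $n$, with supremum $\alpha(z)$. If $\alpha(z)$ is not a limit, then $j(\eta_n(z))\in A_{\alpha(z)}$ for almost all $n$. If $\alpha$ is a limit and $T(\alpha)\ne\emptyset$, then
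$$A_\alpha=\{j(\eta_n(z)):z\in T(\alpha),\ n<\omega\}$$
is a ladder on $\gamma_\alpha:=\delta_\alpha\in S$. All the $\gamma_\alpha$ are distinct.

For fixed $\alpha$, the countably many sequences $\langle\eta_n(z):n<\omega\rangle$, $z\in T(\alpha)$, are one-to-one and have almost disjoint ranges. So they have pairwise disjoint tails. Colour $A_\alpha$ so that $j(\eta_n(z))$ gets the colour $c(z,n)$ for each $z\in T(\alpha)$ and almost all $n$. Now apply $\mathrm{Unif}(S)$ and compose with $j$. $\square_{1.6}$

**1.7 Lemma.** *If $\mathrm{Unif}(S)$ holds and there is an $S$-good well ordering, then $\operatorname{Ext}(B,C)=0$ for every countable abelian group $C$.*

*Proof.* Given an extension of $B$ by $C$, lift the generators, and let $c(e,n)\in C$ be the resulting error in $(*)$. By 1.4, the extension splits if there is a $C$-valued function $h$ on the generators with
$$2h(\mathbf w_{e,n+1})-h(\mathbf w_{e,n})-h(\mathbf u_{e,n})-h(\mathbf v_{e,n})=c(e,n).$$
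It is enough to arrange, for each $e$, that
$$h(\mathbf u_{e,n})+h(\mathbf v_{e,n})=-c(e,n)\quad\text{for almost all }n.\tag{$**$}$$
Indeed, we can then put $h(\mathbf w_{e,n})=0$ for large $n$ and solve downwards.

We proceed along the well ordering, defining all $h(\mathbf u_{K,\nu})$ at stage $K$ and all $h(\mathbf v_{z,k})$ at stage $z$. We secure $(**)$ for $e=(K,z)$ at the later of the two stages, when the other summand is already known.

At stage $K$ this is possible by 1.5(3)(b) and 1.6. At stage $z$ only countably many $K$ are involved. Their sequences $\langle K|n:n<\omega\rangle$ are one-to-one with almost disjoint ranges, so we can use pairwise disjoint tails. $\square_{1.7}$

## §2 On adding compact sets

**2.1 Hypothesis.** In $V$, CH holds and $\aleph_2\le\lambda=\lambda^{\aleph_0}\le2^{\aleph_1}$. The set $S\subseteq\omega_1$ is a stationary, co-stationary set of limit ordinals.

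**2.2 Definition.** 1) Order
$$\Lambda=\{(\alpha,x)\in\omega_1\times\mathbb Q: x>0,\text{ or } x=0\text{ and }\alpha\in S\}$$
lexicographically, and let $\Lambda_\delta=\Lambda\cap(\delta\times\mathbb Q)$. The order is dense, and $\Lambda\setminus\Lambda_\delta$ has a least element iff $\delta\in S$.

2) Fix distinct functions $g_i:\Lambda\to2$ for $i<\lambda$. Let $g_{i,a}=g_i{\restriction}\{b:b<a\}$ and $L=\{g_{i,a}:i<\lambda,\ a\in\Lambda\}$. By CH, $|L|=\aleph_1$.

3) The Cohen forcing $\mathbb C$ adds, for each $\rho\in L$, functions
$$r_\rho:\omega\to2,\qquad\mu_\rho:\omega\to\mathrm{HF},\qquad f_\rho:\omega\to\{\rho'\in L:\rho'\subsetneq\rho\}.$$
A condition specifies finitely many of their values. In the extension $W=V^{\mathbb C}$ let
$$y_\rho=(r_\rho,\langle r_{f_\rho(m)}:m<\omega\rangle,\mu_\rho),\qquad y^i_a=y_{g_{i,a}},\qquad y^i[u]=\{y^i_a:a\in u\}.$$
By genericity the $r_\rho$ are distinct and the $f_\rho$ are onto. So $y^i_b\lhd y^i_a$ iff $b<a$.

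4) In $W$, let $Q_i$ be the set of finite $u\subseteq\Lambda$ with $y^i[u]\in X$, ordered by reverse inclusion. For $I\subseteq\lambda$ in $V$, let $Q_I$ be the finite support product of the $Q_i$, $i\in I$. Let $P_I$ be the dense subset of $\mathbb C*\dot Q_I$ consisting of the pairs $(c,\bar u)$ with $\bar u=\langle u_i:i\in I\rangle\in V$ and $c\Vdash\bar u\in\dot Q_I$.

5) Let $P=P_\lambda$, let $G\subseteq P$ be generic, and let $W_I=V[G\cap P_I]$.

6) A condition $(c,\bar u)$ has *height $n$* if:

* (a) $c$ decides $y^i_a|n$ whenever $a\in u_i$;
* (b) for each $i$, $c$ forces that all critical levels of pairs from $y^i[u_i]$ are $<n$;
* (c) $c$ specifies no value $\mu_\rho(l)$ with $l\ge n$.

Given $\rho'\subsetneq\rho$, any $c\in\mathbb C$ can be extended, *without specifying new values of any $\mu$*, so as to force a bound on the critical levels of $y_{\rho'},y_\rho$. To do so, arrange $f_\rho(m)=\rho'$ for some $m$, and decide $f_\rho$ and $f_{\rho'}$ up to $m$. Then make the finitely many reals $r_\sigma$ involved have distinct restrictions to some $k>m$. Now $d_l(y_{\rho'},y_\rho)$ is constant for $l\ge k$. In particular, the conditions having a height are dense in each $P_I$.

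**2.3 Lemma.** *Let $(c,\bar u),(c',\bar u')\in P_I$ have height $n$. Let $s=\{i:u_i\ne\emptyset\text{ and }u'_i\ne\emptyset\}$ and $\gamma<\omega_1$. Assume:*

* (a) *$c$ and $c'$ are compatible;*
* (b) *the functions $g_i{\restriction}\Lambda_\gamma$, $i\in s$, are distinct;*
* (c) *for $i\in s$ we have $u_i\cap\Lambda_\gamma=u'_i\cap\Lambda_\gamma$, and the value $c$ gives to $y^i[u_i]|n$ equals the value $c'$ gives to $y^i[u'_i]|n$.*

*Then the two conditions are compatible.*

*Proof.* Let $u_i^*=u_i\cup u'_i$. Extend $c\cup c'$, with no new $\mu$-values, so that for some $k>n$ and all $i\in s$:

* all critical levels of pairs from $y^i[u^*_i]$ are forced to be $<k$;
* the first two components of $y^i_a|k$ are decided for $a\in u_i^*$.

For $l=n,\dots,k-1$ in turn, and for all $i\in s$ and $a\in u^*_i$, specify
$$\mu_{g_{i,a}}(l)=\begin{cases}y^i[u_i^*]|l&\text{if }a\notin\Lambda_\gamma,\\ \emptyset&\text{if }a\in\Lambda_\gamma.\end{cases}$$
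The right side is already decided, since nodes at level $l$ involve only $\mu$-values below $l$. By (b) these assignments do not conflict. Call the result $c^*$.

We check that $c^*\Vdash u^*_i\in\dot Q_i$. This is clear for $i\notin s$. So let $i\in s$, and let $l$ be critical for $y^i_a,y^i_b$, where $a,b\in u_i^*$.

If $l<n$, then by (c) there are $a_0,b_0\in u_i$ giving the same nodes at level $n$ as $a,b$. The level $l$ is critical for them too, so
$$\mu_{g_{i,a}}(l)=\mu_{g_{i,a_0}}(l)=y^i[u_i]|l=y^i[u_i^*]|l.$$

If $l\ge n$, then by 2.2(6)(b) neither $u_i$ nor $u'_i$ contains both $a$ and $b$. So $a\notin u_i\cap u_i'$, and hence $a\notin\Lambda_\gamma$. As $l<k$, we have given $\mu_{g_{i,a}}(l)$ the required value. $\square_{2.3}$

**2.4 Corollary.** *$P$ is ccc in $V$, and in every extension of $V$ with the same $\omega_1$.*

*Proof.* Given $\aleph_1$ conditions, we may extend them and thin out so that they have a common height $n$, their $\mathbb C$-parts are pairwise compatible, and the sets $\{i:u_i\neq\emptyset\}$ form a $\Delta$-system with root $s$. Fix $\gamma$ as in 2.3(b). There are only countably many possibilities for the data in 2.3(c), so two of the conditions are compatible. $\square_{2.4}$

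Consequently $W_J\models$ CH for countable $J$. Let $G_i$ be the generic filter on $Q_i$, and put
$$U_i=\bigcup G_i,\qquad S_i=\{\delta\in S:(\delta,0)\in U_i\},\qquad K_i=\text{the closure of }y^i[U_i].$$

**2.5 Claim.** *In $V[G]$, the set $S_i$ is stationary for $\lambda$ many $i$. For these $i$ the $K_i$ are distinct members of $X$. Moreover $2^{\aleph_0}=\lambda$.*

*Proof.* Some condition of $Q_i$ forces over $W$ that $S_i$ is stationary. Otherwise, by ccc, a club of $W$ would be forced to miss $S_i$. This is impossible, since $\{(\delta,0)\}\in Q_i$ for every $\delta\in S$.

Split $\lambda$, in $V$, into $\lambda$ infinite pieces. As supports are finite, each piece contains an $i$ for which $G_i$ contains such a condition. The rest of the forcing is ccc, so this $S_i$ is stationary in $V[G]$.

Suppose $U_i$ is uncountable. If $l$ is critical for $y^i_a,y^i_b$ with $a,b\in U_i$, then $\mu_{g_{i,a}}(l)=y^i[u]|l$ for every $u\in G_i$ containing $a,b$. Hence $\mu_{g_{i,a}}(l)=K_i|l$. By uncountability and 1.2(1) there are arbitrarily large such $l$, so $K_i$ is compact. Approximating points of $K_i$ up to level $l+1$ by points of $y^i[U_i]$, we see that $K_i\in X$.

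A compact set coded in $W$ depends on countably many coordinates $\rho$ of $\mathbb C$. It contains no $y_\rho$ for the other $\rho$, since their $\mu_\rho$ are Cohen generic over its code. So $K_i\in W_{\{i\}}\setminus W$, and by mutual genericity these $K_i$ are distinct.

Thus $2^{\aleph_0}\ge\lambda$. Counting names gives equality. $\square_{2.5}$

The next lemma concerns *all* members of $X$, not only the $K_i$.

**2.6 Main Lemma.** *Let $\mathcal J\in V$ be a family of subsets of $\lambda$ closed under the union of two sets, and let $W_{\mathcal J}=\bigcup_{J\in\mathcal J}W_J$. Then in $V[G]$:*

1) *Each $z\in Z\setminus W_{\mathcal J}$ belongs to at most one $K\in X\cap W_{\mathcal J}$.*

2) *If $K\in X\setminus W_{\mathcal J}$, then $T=K\cap Z_0\cap W_{\mathcal J}$ is an $S$-chain.*

*Proof.* 1) Two such sets lie in a common $W_J$. Their intersection is finite by 1.2(3), so its points are in $W_J$.

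2) By 1.2(2), $T$ is a chain. It remains to find the filtration.

*Stage A: automorphisms.* Choose a name $\dot K$ for $K$ built from countably many conditions. Choose a countable $I$ such that they all lie in $P_I$. For $p=(c,\bar u)\in P_I$, let $\operatorname{pt}(p)$ be the finite set of those $a\in\Lambda$ such that, for some $i\in I$, either $a\in u_i$ or $g_{i,a}$ is mentioned in $c$. Fix $\gamma<\omega_1$ such that the $g_i{\restriction}\Lambda_\gamma$, $i\in I$, are distinct, and $\operatorname{pt}(p)\subseteq\Lambda_\gamma$ for all $p$ occurring in $\dot K$.

Let $\Pi$ be the group, in $V$, of order automorphisms of $\Lambda$ fixing $\Lambda_\gamma$ pointwise. Each $\pi\in\Pi$ acts on the downward closed set $L_I=\{g_{i,a}:i\in I,\ a\in\Lambda\}$ by $g_{i,a}\mapsto g_{i,\pi a}$. This is well defined, because $g_{i,a}=g_{j,a}$ with $i\ne j$ in $I$ implies $a\in\Lambda_\gamma$.

Let $\pi$ act on $\mathbb C$ by transporting the information on $r_\rho,\mu_\rho,f_\rho$ for $\rho\in L_I$, and leaving the other coordinates alone. It sends $\dot y^i_a$ to $\dot y^i_{\pi a}$ for $i\in I$. So
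$$\pi(c,\bar u)=(\pi c,\langle\pi[u_i]:i\in I\rangle)$$
defines an automorphism of $P_I$. It fixes $\dot K$ and maps each $P_J$, $J\subseteq I$, onto itself. It fixes $p$ whenever it fixes $\operatorname{pt}(p)$ pointwise.

*Stage B: names for the members of $T$.* Let $s\subseteq I$ be finite, and let $\bar u=\langle u_i:i\in s\rangle$ be a sequence of finite subsets of $\Lambda$. Define the name
$$\dot F_{\bar u}=\{(\check t,q):q\in P_{I\setminus s},\ q^\frown\bar u\in P_I,\ q^\frown\bar u\Vdash\text{“}t\text{ is a node of a point of }\dot K\text{”}\}.$$
If $\bar u\in Q_s$, then $F_{\bar u}$ is the set of nodes which $\bar u$ forces into $\dot K$ over $W_{I\setminus s}$. A *branch* of $F_{\bar u}$ is a point of $Z$ all of whose nodes are in $F_{\bar u}$. Let $z_{\bar u,t}$ be the branch of $F_{\bar u}$ through the node $t$ if there is exactly one, and let it be undefined otherwise. Since $\pi\dot F_{\bar u}=\dot F_{\pi\bar u}$, each $\pi\in\Pi$ sends $\dot z_{\bar u,t}$ to $\dot z_{\pi\bar u,t}$. We claim:

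$\otimes$ Every $z\in T$ is of the form $z_{\bar u,t}$.

Let $z\in W_J$ with $J\in\mathcal J$. Some $\bar u\in Q_{I\setminus J}$ forces over $W_J$ that $z\in\dot K\in X\setminus W_J$. So, for some $l$, two extensions of $\bar u$ give different values to $\dot K|l$. Let $s\subseteq I\setminus J$ be a finite set containing the supports of these three conditions, and regard them as members of $Q_s$.

By the product lemma they force the same statements over $W'=W_{(I\cup J)\setminus s}$. By absoluteness between $W_{I\setminus s}$ and $W'$, the nodes which $\bar u$ forces into $\dot K$ over $W'$ are exactly those in $F_{\bar u}$. So $z$ is a branch of $F_{\bar u}$.

Suppose $z'$ is another branch through $z|l$, and let $k>l$ be the first level where $z$ and $z'$ differ. Then $k$ is critical, and $\bar u$ forces both $z|(k+1)$ and $z'|(k+1)$ into $\dot K$. Hence $\bar u$ forces $\dot K|k=\mu^z(k)$. So it decides $\dot K|l$, a contradiction. Thus $z=z_{\bar u,z|l}$, which proves $\otimes$.

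In particular $T\subseteq W_I$. By mutual genericity, a real in both $W_I$ and $W_J$ is in $W_{I\cap J}$. Therefore
$$T=K\cap Z_0\cap\bigcup_{J\in\mathcal J}W_{I\cap J}.$$
This formula gives a $P_I$-name $\dot T$ with $\Vdash\pi\dot T=\dot T$ for all $\pi\in\Pi$. Let
$$T_\delta=\{z\in T: z=z_{\bar u,t}\text{ for some }t\text{ and some }\bar u\text{ with all }u_i\subseteq\Lambda_\delta\}.$$
These sets are countable, and they form an increasing continuous sequence with union $T$. If $\pi\in\Pi$ fixes $\Lambda_\delta$ pointwise, then $\Vdash\pi\dot T_\delta=\dot T_\delta$.

*Stage C: no minimal element.* Let $\delta>\gamma$ with $\delta\notin S$. Suppose some $p\in P_I$ forces that $\dot T$ is a chain and that $\dot z_{\bar u,t}$ is a minimal element of $\dot T\setminus\dot T_\delta$. We may assume that $p$ has a height. Take a finite $D\subseteq\Lambda$, not contained in $\Lambda_\delta$, which includes $\operatorname{pt}(p)$ and all the $u_i$. Let $b=\min(D\setminus\Lambda_\delta)$.

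Since $\delta\notin S$, each $\Lambda_{\delta'}\setminus\Lambda_\delta$ with $\delta<\delta'<\omega_1$ is isomorphic to $\mathbb Q$. So some $\pi\in\Pi$ fixes $\Lambda_\delta$ pointwise and moves all of $D$ below $b$.

The $\mathbb C$-parts of $p$ and $\pi p$ agree outside $L_I$, and at the $g_{i,a}$ with $a\in\Lambda_\delta$. Their remaining coordinates are disjoint. By 2.3, with $\delta$ in place of $\gamma$, there is $p^*\le p,\pi p$. A chain has at most one minimal element, so
$$p^*\Vdash\dot z_{\bar u,t}=\dot z_{\pi\bar u,t}.$$

Choose $a\in\Lambda_\delta$ above $\Lambda_\gamma\cup(D\cap\Lambda_\delta)$. The open interval between $a$ and $b$ is isomorphic to $\mathbb Q$. It contains $\pi[D\setminus\Lambda_\delta]$ and infinitely many points of $\Lambda_\delta$. So some $\sigma\in\Pi$ is the identity outside this interval and satisfies $\sigma\pi[D]\subseteq\Lambda_\delta$.

As $\sigma$ fixes $D$ pointwise, we have $\sigma p^*\le p$ and
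$$\sigma p^*\Vdash\dot z_{\bar u,t}=\dot z_{\sigma\pi\bar u,t}.$$
Hence $\sigma p^*$ forces $\dot z_{\bar u,t}\in\dot T_\delta$, contrary to the choice of $p$. $\square_{2.6}$

**2.7 Conclusion.** *In $V[G]$ there is an $S$-good well ordering.*

*Proof.* Every union-closed family $\mathcal F$ has a well ordering in which each proper initial segment is a finite union of union-closed families. We prove this by induction on $|\mathcal F|$. If $\mathcal F$ is countable, use order type $\le\omega$ and note that singletons are union-closed. Otherwise write $\mathcal F$ as an increasing continuous union of smaller union-closed families $\mathcal F_\alpha$, with $\mathcal F_0=\emptyset$. List the differences $\mathcal F_{\alpha+1}\setminus\mathcal F_\alpha$ successively, each in the order given inductively for $\mathcal F_{\alpha+1}$. A proper initial segment is then the union of some $\mathcal F_\alpha$ and a proper initial segment of the order given for $\mathcal F_{\alpha+1}$.

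Apply this in $V$ to the countable subsets of $\lambda$. For $x\in X\cup Z$ let $J(x)$ be the first $J$ with $x\in W_J$; it exists by ccc. Order $X\cup Z$ first by $J(x)$. Then order each class in type $\le\omega_1$, which is possible by CH in $W_J$.

The predecessors of $x$ are covered by a countable set and finitely many $W_{\mathcal J}$, none of which contains $x$. Now apply 2.6. $\square_{2.7}$

## §3 On uniformization without new reals

**3.1 Theorem.** *Assume CH, let $\theta=2^{\aleph_1}$, and let $S$ be as in 2.1. Let $P$ be a forcing of cardinality $\le\theta$ which is ccc in every forcing extension with the same $\omega_1$. Then $P$ is a complete suborder of an $\aleph_2$-cc forcing $\mathbb P$ of cardinality $\le\theta$ such that:*

* (a) *every $\omega$-sequence of ordinals in $V^{\mathbb P}$ is in $V^P$;*
* (b) *stationary subsets of $\omega_1$ in $V^P$ remain stationary in $V^{\mathbb P}$;*
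* (c) *$\mathrm{Unif}(S)$ holds in $V^{\mathbb P}$.*

*Proof. Stage A: the forcing.* We define $\mathbb P_\xi$ for $\xi\le\theta$ and $\mathbb T_\xi$ for $\xi<\theta$ by recursion. Let $\mathbb T_{<\xi}$ be the countable support product, in $V$, of the $\mathbb T_\zeta$ with $\zeta<\xi$.

As a set, $\mathbb P_\xi$ is $P\times\mathbb T_{<\xi}$. We put $(p',q')\le(p,q)$ iff $p'\le p$ and, for every $\zeta<\xi$,
$$(p',q'{\restriction}\zeta)\Vdash_{\mathbb P_\zeta}\text{“the value of }q'(\zeta)\text{ extends the value of }q(\zeta)\text{”}.$$
Any extension of $(p,q{\restriction}\zeta)$ in $\mathbb P_\zeta$, followed by $q{\restriction}[\zeta,\xi)$, extends $(p,q)$. So $\mathbb P_\zeta$ is a complete suborder of $\mathbb P_\xi$, and $\mathbb P_0=P$.

At stage $\xi$ we are given a $\mathbb P_\xi$-name $\langle\dot\varphi_\delta:\delta\in S\rangle$ for a coloured system. Let $\mathbb A_\xi$ be the least subalgebra of the Boolean completion of $\mathbb P_\xi$ which is closed under countable joins and contains the truth values of all statements "$(\alpha,k)\in\dot\varphi_\delta$". A *term* is a sequence $\langle b_k:k\in\mathbb Z\rangle$ of disjoint elements of $\mathbb A_\xi$ with join $1$, regarded as a name for an integer. By CH there are at most $\aleph_1$ terms.

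Let $\mathbb T_\xi$ consist of the sequences $t$ of terms, of countable length, such that for each $\delta\in S$ with $\delta\le\operatorname{lg}(t)$, it is forced that $t$ agrees with $\dot\varphi_\delta$ at almost all points of its ladder. Order $\mathbb T_\xi$ by end extension. Then $|\mathbb T_\xi|\le\aleph_1$.

A ladder on $\delta$ has finitely many points below any smaller ordinal. So we have the following operations.

* (i) *Overwriting.* If $t,t'\in\mathbb T_\xi$ and $\operatorname{lg}(t)\le\operatorname{lg}(t')$, then replacing $t'{\restriction}\operatorname{lg}(t)$ by $t$ gives a member of $\mathbb T_\xi$.
* (ii) *Finite change.* Adding integers to finitely many entries of a member of $\mathbb T_\xi$ gives a member of $\mathbb T_\xi$.
* (iii) *Correction.* Let $t$ have limit length $\delta$, with all proper initial segments in $\mathbb T_\xi$, and let $\beta<\delta$. If $\delta\in S$, replace each $t(\alpha)$, $\alpha\ge\beta$, by the term whose value is $\dot\varphi_\delta(\alpha)$ when this is defined, and $t(\alpha)$ otherwise. If $\delta\notin S$, do nothing. The result, *$t$ corrected above $\beta$*, is in $\mathbb T_\xi$.

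By (iii) and induction, each member of $\mathbb T_\xi$ has extensions of every greater countable length.

Each $\mathbb P_\xi$ has cardinality $\le\theta$. It is also $\aleph_2$-cc. Indeed, by CH and the $\Delta$-system lemma, among $\aleph_2$ conditions there are $\aleph_2$ whose second coordinates are pairwise compatible in $\mathbb T_{<\xi}$. Two of these have compatible first coordinates.

Let $\mathbb P=\mathbb P_\theta$ and $\mathbb T=\mathbb T_{<\theta}$. Since $\theta^{\aleph_1}=\theta$ and $\operatorname{cf}\theta>\aleph_1$, the usual bookkeeping ensures that every coloured system in $V^{\mathbb P}$ is treated at some stage $\xi$. The union of the values of the $q(\xi)$, for $(p,q)$ in the generic filter, uniformizes it. So (c) will follow once we know that $\omega_1$ is preserved.

*Stage B: proof of (a).* First, every dense open $D\subseteq\mathbb P$ is dense open for the product order on $P\times\mathbb T$. To see this, let $(p',q')\le(p,q)$ in $\mathbb P$, and obtain $q''$ by overwriting each $q'(\zeta)$ with $q(\zeta)$. Then $q''\le q$ in $\mathbb T$. Induction on $\zeta\le\theta$ gives $(p',q''{\restriction}\zeta)\le(p',q'{\restriction}\zeta)$ in $\mathbb P_\zeta$. So $(p',q'')\in D$ whenever $(p',q')\in D$.

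Next, let $N$ be a countable submodel containing the construction, with $\delta=N\cap\omega_1\notin S$, and let $q\in\mathbb T\cap N$. Take a descending sequence in $\mathbb T\cap N$, starting from $q$, which meets every dense open subset of $\mathbb T$ belonging to $N$. Its coordinatewise union has length $\delta$ at each $\zeta\in N\cap\theta$ and is empty elsewhere. As $\delta\notin S$, it is a condition. We call such a union *$N$-complete*.

Since $S$ is co-stationary, it follows that countable intersections of dense open subsets of $\mathbb T$ are dense. So $\mathbb T$ adds no $\omega$-sequences, and $P$ is ccc in $V^{\mathbb T}$. We claim:

$\otimes$ If $D\subseteq\mathbb P$ is dense open, then the following set is dense open in $\mathbb T$:
$$D^*=\{q\in\mathbb T: A\times\{q\}\subseteq D\text{ for some countable predense }A\subseteq P\}.$$

Openness is clear. Given $q$, let $H\ni q$ be $\mathbb T$-generic. In $V[H]$ the set $\{p:(\exists q'\in H)\ (p,q')\in D\}$ is dense in $P$. So it contains a predense set $\{p_k:k<\omega\}$, with witnesses $q_k\in H$. Both sequences are in $V$. By density, some $q'\le q$ in $H$ is at every coordinate at least as long as all the $q_k$. Being compatible with them, it extends them. So $q'\in D^*$.

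Now take a name for an $\omega$-sequence of ordinals, and let $D_n$ be the set of conditions deciding its $n$-th entry. If $q\in\bigcap_nD^*_n$, then $(1,q)$ forces that the sequence lies in $V^P$. Such $q$ are dense in $\mathbb T$, so (a) holds.

*Stage C: proof of (b).* Let $(p,q)\in\mathbb P$. Let $\dot E$ be a $P$-name which $p$ forces, in $P$, to be stationary. Let $\dot C$ be a $\mathbb P$-name for a club.

Take a continuous $\in$-chain $\langle M_\alpha:\alpha<\omega_1\rangle$ of countable submodels containing these objects and the construction. The limit points of $\{\alpha\notin S:M_\alpha\cap\omega_1=\alpha\}$ form a club. So some $p'\le p$ forces $\delta\in\dot E$ for one such limit point $\delta$. Choose increasing $\delta_n\notin S$ with supremum $\delta$ and $M_{\delta_n}\cap\omega_1=\delta_n$, and write $N_n=M_{\delta_n}$.

Choose $q\ge q_0\ge q_1\ge\cdots$ in $\mathbb T$ such that $q_n\in N_{n+1}$ is $N_n$-complete. List $\theta\cap\bigcup_nN_n$ without repetition as $\langle\zeta_k:k<\omega\rangle$. Let $q^*(\zeta_k)$ be $\bigcup_nq_n(\zeta_k)$ corrected above $\delta_k$, and let $q^*$ be empty elsewhere. Then $q^*\le q$ in $\mathbb T$. It suffices to show that $(p',q^*)\Vdash\delta_n\in\dot C$ for every $n$, since then it forces $\delta\in\dot C\cap\dot E$.

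Fix $n$. For a finitely supported $x:\theta\times\omega_1\to\mathbb Z$ and $q'\in\mathbb T$, let $q'+x$ be obtained by adding $x(\zeta,\alpha)$ to $q'(\zeta)(\alpha)$ wherever the latter is defined. By (ii), $q'\mapsto q'+x$ is an automorphism of $\mathbb T$. We have:

$\oplus$ If $x\in N_n$, then $(1,q_n+x)\Vdash\delta_n\in\dot C$.

For let $\beta<\delta_n$, and let $D\in N_n$ be the set of conditions deciding $\min(\dot C\setminus\beta)$. By $\otimes$ and completeness, $q_n$ extends some $q'\in N_n$ with $q'+x\in D^*$. A countable predense set witnessing this can be found in $N_n$, and so is a subset of $N_n$. Hence $(1,q_n+x)$ forces $\min(\dot C\setminus\beta)<\delta_n$. This proves $\oplus$.

Now let $(p'',q'')\le(p',q^*)$ be arbitrary. For $k\ge n$, the sequence $q^*(\zeta_k)$ extends $q_n(\zeta_k)$. For each $k<n$, it is forced that their values differ at only finitely many places of the domain of $q_n(\zeta_k)$. Extend $(p'',q'')$ so that it decides all these differences. They form a finitely supported function $x\in N_n$.

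For every $\zeta$, the condition $(p'',q'')$ now forces that the value of $q''(\zeta)$ extends the value of $(q_n+x)(\zeta)$. This statement concerns only $\mathbb P_\zeta$-names, so $(p'',q''{\restriction}\zeta)$ forces it too. Thus $(p'',q'')\le(1,q_n+x)$ in $\mathbb P$. By $\oplus$, it forces $\delta_n\in\dot C$, as required. $\square_{3.1}$

## §4 On non-free Borel Whitehead groups

*Proof of 0.3.* Take $S$ and $P$ from §2. By 2.4 we may apply 3.1, and we work in $V^{\mathbb P}$.

*Clause (a).* The forcing is $\aleph_2$-cc and preserves $\omega_1$, so it preserves cofinalities. It adds no reals to $V^P$, so $2^{\aleph_0}=\lambda$ by 2.5. For uncountable $\kappa$, there are in $V$ at most $((2^{\aleph_1})^{\aleph_1})^\kappa=2^\kappa$ nice names for subsets of $\kappa$.

*Clause (b).* The sets $X$ and $Z$ and the ordinal $\omega_1$ are the same as in $V^P$. So the well ordering of 2.7 is still $S$-good. Now use 3.1(c) and 1.7.

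*Clause (c).* By 2.5 and 3.1(b) there is $I\subseteq\lambda$ of cardinality $\aleph_2$ such that, for $i\in I$, the $S_i$ are stationary and the $K_i$ are distinct members of $X$. Let $A\subseteq B$ be generated by the $\mathbf u_{e,n},\mathbf v_{e,n},\mathbf w_{e,n}$ for
$$e=(K_i,y^i_{(\delta,0)}),\qquad i\in I,\quad\delta\in S_i,\quad n<\omega.$$
Then $|A|=\aleph_2$. Suppose that $A$ has a basis $\mathcal B$. The submodels below are taken to contain $A$, $\mathcal B$ and the injection fixed in 1.3.

Choose a submodel $M$ of cardinality $\aleph_1$ containing every $y_\rho$, $\rho\in L$. Choose $i\in I$ with $K_i\notin M$. Then choose a countable submodel $N$ containing $K_i$ and $\langle y^i_a:a\in\Lambda\rangle$, with $\delta=N\cap\omega_1\in S_i$. The subgroup
$$A'=(A\cap M)+(A\cap N)$$
is generated by $\mathcal B\cap(M\cup N)$, so $A/A'$ is free.

Let $z=y^i_{(\delta,0)}$ and $e=(K_i,z)$. Since $z\in M$ and $K_i|n\in\mathrm{HF}$, every $\mathbf v_{e,n}$ is in $M$. Each $r^z_m$ is the first component of some $y^i_a$ with $a\in\Lambda_\delta\subseteq N$. So every $\eta_n(z)$, and hence every $\mathbf u_{e,n}$, is in $N$. By $(*)$, the coset $\mathbf w_e+A'$ is divisible by every power of $2$. As $A/A'$ is free, $\mathbf w_e\in A'$.

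However, every member of $A'$ is a rational combination of symbols lying in $M\cup N$. The symbol $\mathbf w_e$ lies in neither model, since $K_i\notin M$ and $z\notin N$. This contradicts the linear independence of the symbols. $\square_{0.3}$

*Proof of 0.4.* First use Easton's forcing [Ea] to obtain $2^\kappa=F(\kappa)$ for all uncountable regular $\kappa$. It preserves cofinalities and is countably closed. So CH still holds, and $\lambda=F(\aleph_0)$ satisfies $\aleph_2\le\lambda=\lambda^{\aleph_0}\le2^{\aleph_1}$. Now apply 0.3. $\square_{0.4}$
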